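\documentclass[preprint,floats,twoside,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bs}{\bar\sigma}
\newcommand{\bB}{\bar B}
\begin{document}

\title{A SHARP CRITERION FOR THE REAL ZERO\\ IN pp AND $\bar{\rm p}$p SCATTERING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slopes and the first real zero of the crossing-even elastic amplitude are
studied using only unitarity, fixed-$t$ dispersion relations and the usual
logarithmic bounds. For regular laws of unbounded growth of the total cross
section $\sigma$, a zero of the real part approaching $t=0$ is forced if and
only if $\int^\infty d\sigma/B^I$ diverges, where $B^I$ is the slope of the
imaginary part. The ratio $B^R/B^I$ of real to imaginary slopes cannot have a
limit below 2, and the same value 2 is the threshold above which the zero can
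be absent.
\end{abstract}
\maketitle

\section{Introduction}

The analysis of Coulomb interference in pp and $\bar{\rm p}$p scattering
depends on how fast the real amplitude falls with $|t|$. From the ISR, SPS and
Fermilab data, Ferreira and Pereira\cite{fp} obtained $B^R\approx2B^I$, and a
first real zero that moves towards $t=0$ with increasing energy. Both features
follow from Martin's formula for the real part,\cite{martin73} but that formula
assumes geometric scaling, as do its recent applications.\cite{prasz}

The best general result known to us is a theorem of Martin.\cite{martin} If
$\sigma\to\infty$ and $F(s,t)/s\to0$ at fixed $t<0$, the real part of the even
amplitude $F$ cannot keep one sign in any strip $-T<t\le0$, $s>s_0$. Martin and
Wu\cite{mw} later corrected the hypothesis to $(\log s)^{1+\epsilon}F/s\to0$.
This condition cannot be read from forward quantities, and it fails for an
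expanding black disc.

We determine exactly when the forward quantities force the zero. Without
scaling, and without any decrease at fixed $t$, the condition is
\begin{equation}\label{crit}
\int^\infty\frac{d\sigma}{B^I}=\infty .
\end{equation}
Its sufficiency is proved in Sec.~III. In Sec.~IV we construct, when the
integral converges, unitary amplitudes with the prescribed $\sigma$ and $B^I$
whose real part is positive at all angles. The criterion links the two findings
of Ref.~\cite{fp}: the value 2 is the lowest limit of $B^R/B^I$ allowed by
unitarity (Sec.~II), a ratio that does not exceed 2 forces the zero, and no
larger constant does. Our method also proves Martin's theorem without the
logarithm added in Ref.~\cite{mw}.

\section{Amplitudes and Slopes}

We consider the nuclear amplitude $F=(F_{\rm pp}+F_{\bar{\rm p}{\rm p}})/2$,
neglect spin, and use GeV units. With $k$ the c.m. momentum, let
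\[
E=s-2m^2,\quad y=\log E,\quad \nu=\tfrac12(s-u)=E+\tfrac t2,\quad
p=2k\sqrt s=\sqrt{E^2-4m^4},
\]
and $x=1+t/2k^2$. The partial waves are normalized by
\begin{equation}\label{pw}
\frac Fp=\frac{4\pi}{k^2}\sum_l(2l+1)f_lP_l(x),\qquad
f_l=\frac1{16\pi}\int_{-4k^2}^0\frac Fp\,P_l(x)\,dt .
\end{equation}
We write $A(y,t)=\im F/p$, so that $\sigma=A(y,0)$. The slopes are
$B^I=2\partial_t\log\im F$ and $B^R=2\partial_t\log\re F$ at $t=0$.

We assume the following for $E\ge E_0$ and $-T_0\le t\le0$, with some $T_0>0$
and some large $E_0$.
\begin{itemize}
\item[(U)] Unitarity: $\im f_l\ge|f_l|^2$ for all $l$. This condition is convex,
so it passes from the two channels to their average.
\item[(D)] Dispersion relation: $F$ and $\partial_tF$ are continuous, and
\begin{equation}\label{dr}
F=h(E,t)+\frac{2\nu^2}{\pi}\int_{E_0}^\infty
\frac{\im F(E',t)\,dE'}{\nu'(\nu'^2-\nu^2)},\qquad \nu'=E'+\tfrac t2 .
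\end{equation}
The integral is the continuous boundary value from $\im\nu>0$. The term $h$
collects the subtraction constant, the poles and the low-energy cuts. For
$E\ge2E_0$ it is real, and $h$ and $\partial_th$ are bounded.
\item[(G)] Growth bounds of the Froissart--Martin type:\cite{froissart}
$\sigma=O(y^2)$ and $B^I=O(y^2)$.
\end{itemize}
The letter $C$ denotes constants that depend only on the amplitude, and
$\eta(y)=y^5e^{-y}$.

Since $\im f_l\ge0$, $|P_l|\le1$ and $|P_l'|\le P_l'(1)$, we have at physical $t$
\begin{equation}\label{pos}
|A|\le\sigma,\qquad |\partial_tA|\le\tfrac12\sigma B^I,\qquad
A\ge\sigma-\tfrac12\sigma B^I|t| .
\end{equation}

The familiar relation $\re F/s\approx(\pi/2)\partial_y(\im F/s)$\cite{bks} is
approximate, and cannot be used to prove statements about signs. We use an exact
form of it, obtained by integrating the amplitude in energy in the manner of
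Khuri and Kinoshita.\cite{kk} Define
\begin{equation}
R(y,t)=\frac{E\,\re F}{\nu^2},\qquad
\langle f\rangle(y)=\int_{\log E_0}^\infty K(y-y')f(y')\,dy',\qquad
K(v)=\frac2{\pi^2}\log\coth\frac{|v|}2 .
\end{equation}
The kernel $K$ is positive, has unit integral, and falls as $e^{-|v|}$.

\medskip\noindent{\bf Lemma.} {\it There is a function $W(y,t)$ such that,
uniformly for $-T_0\le t\le0$,}
\begin{equation}\label{W}
\partial_yW=\frac2\pi R,\qquad W=\langle A\rangle+O(\eta),\qquad
\partial_tW=\langle\partial_tA\rangle+O(\eta).
\end{equation}

\noindent{\it Proof.} By Eq.~(\ref{dr}), $(F-h)/\nu^2$ is the $\nu$-derivative of
\[
\frac1\pi\int_{E_0}^\infty\im F(E',t)\,
\log\frac{\nu'+\nu}{\nu'-\nu}\,\frac{dE'}{\nu'^2},
\]
whose real part is continuous up to the real axis. The first relation therefore
holds exactly for
\[
W=\frac2{\pi^2}\int_{E_0}^\infty\im F(E',t)\,
\log\left|\frac{E'+E+t}{E'-E}\right|\frac{dE'}{\nu'^2}
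-\frac2\pi\int_E^\infty h(E',t)\frac{dE'}{\nu'^2}.
\]
The last term and its $t$-derivative are $O(1/E)$. The first term equals
\[
\int_{\log E_0}^\infty A(y',t)\,\frac{p'E'}{\nu'^2}
\left[K(y-y')+\frac2{\pi^2}\log\Big(1+\frac t{E+E'}\Big)\right]dy' .
\]
Here $p'E'/\nu'^2-1=O(1/E')$, the logarithm is $O(1/(E+E'))$, and the same
bounds hold for their $t$-derivatives. By (G) and Eq.~(\ref{pos}), $A$ and
$\partial_tA$ are $O(y'^4)$. Both errors in Eq.~(\ref{W}) are thus at most
\[
C\int_{\log E_0}^\infty y'^4\left[K(y-y')e^{-y'}+\frac1{e^y+e^{y'}}\right]dy'
=O(\eta).\qquad\square
\]

We define the energy-averaged cross section and slope by
\begin{equation}\label{bars}
\bs=W(y,0)=\langle\sigma\rangle+O(\eta),\qquad
\bs\bB=2\partial_tW(y,0)=\langle\sigma B^I\rangle+O(\eta).
\end{equation}
With these quantities no smoothness in energy is needed. We call a positive
function {\it slowly varying} if $f(y+v)/f(y)\to1$ uniformly for bounded $v$, as
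happens for all powers of $\log s$. The ratio is then bounded by $Ce^{|v|/2}$
when both arguments are large, and dominated convergence gives
$\langle f\rangle\sim f$. So $\bs\sim\sigma$ and $\bB\sim B^I$ whenever $\sigma$
and $B^I$ are slowly varying.

From now on $\sigma\to\infty$, and hence $\bs\to\infty$. By Eq.~(\ref{W}),
$\re F(s,0)$ is then positive at arbitrarily high energies. If it does not remain
positive, it has zeros at $t=0$ itself at arbitrarily high energies. We therefore
suppose $\re F(s,0)>0$ for large $s$, which by Ref.~\cite{mw} is automatic when
$\sigma$ rises monotonically. Then $\bs$ is strictly increasing and can serve as
the energy variable. A subscript 1 denotes values at $y=y_1$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\kappa=B^R/\bB$. For large $y_1$ and
all $y_2>y_1$,
\begin{equation}\label{th1}
\int_{y_1}^{y_2}(\kappa-2)\,d\log\bs\ \ge\
-\log\frac{16\pi\bB_1}{\bs_1}-C\eta(y_2).
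\end{equation}
In particular $\limsup\kappa\ge2$.}

\medskip\noindent{\it Proof.} The first of Eqs.~(\ref{W}) and its
$t$-derivative give $d(\bs\bB)/d\bs=B^R-2/E$, that is,
\begin{equation}\label{kappa}
\kappa=2+\frac{d\log(\bB/\bs)}{d\log\bs}+\frac2{E\bB}.
\end{equation}
We now need a bound of the MacDowell--Martin type.\cite{mm} Put $a(v)=\im f_l$
for $l^2\le v<(l+1)^2$, and $N=\int a\,dv=k^2\sigma/4\pi$. Since $0\le a\le1$,
\[
\sum_l(2l+1)\left[l(l+1)+\tfrac12\right]\im f_l=\int v\,a(v)\,dv\ge\tfrac12N^2 .
\]
This means $B^I\ge\sigma/16\pi-1/4k^2$. We multiply by $\sigma$, average, and
use $\langle\sigma^2\rangle\ge\langle\sigma\rangle^2$, obtaining
\begin{equation}\label{Bmin}
\bB\ge\frac{\bs}{16\pi}-C\eta .
\end{equation}
Integrating Eq.~(\ref{kappa}), and using Eq.~(\ref{Bmin}) at $y_2$, gives
Eq.~(\ref{th1}). $\square$

\medskip
Equation~(\ref{kappa}) is a form of the dispersion relation for slopes of
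Refs.~\cite{ddr,fks}. What unitarity adds is that any fixed deficit of the ratio
below 2 must be temporary. The two linear extrapolations of Ref.~\cite{fp} have
limiting ratio $1.7569/1.0372\approx1.69$, and a later analysis at
7~TeV\cite{kfk} gives $30.2/19.77\approx1.53$. Neither value can persist for the
even amplitude if $\sigma$ grows without bound.

\section{Theorem on the existence of the real zero}

Let $R_\pm=\max(\pm R,0)$. The following inequality shows how much negative real
part must accompany a given rise of the cross section.

\medskip\noindent{\bf Theorem 2.} {\it Let $0<T\le T_0$, let $y_1$ be large and
$y_2>y_1$, and put $\tau(y)=(1-\bs_1/\bs)/\bB$. Then
\begin{equation}\label{main}
\frac4\pi\int_{y_1}^{y_2}\!dy\int_{-T}^0\!dt\;R_-(y,t)\ \ge\
\int_{y_1}^{y_2}\tau\left(1-\sqrt{\tau/T}\right)d\bs-32\pi-C\eta(y_1),
\end{equation}
with $C$ independent of $T$, $y_1$ and $y_2$. Consequently, if
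\begin{equation}\label{critbar}
\int^\infty\frac{d\bs}{\bB}=\infty,
\end{equation}
the integral of $R_-$ over every strip $y>y_1$, $-T\le t\le0$ is infinite. There
are then energies $s_n\to\infty$ at which $\re F$ changes sign at points
$t_n\to0^-$.}

\medskip\noindent{\it Proof.} We first bound the area under the imaginary part.
Let
\[
\psi(t)=1-\tfrac32(|t|/T)^{1/2}+\tfrac12(|t|/T)^{3/2}\quad(-T\le t\le0),
\qquad \psi(t)=0\quad(t<-T).
\]
This is the normalized overlap volume of two balls of diameter $\sqrt T$ centred
at the initial and final c.m. momenta, which are a distance $\sqrt{|t|}$ apart.
Hence $0\le\psi\le1$, and at every energy $\psi$ is a continuous positive
semidefinite kernel on the sphere of directions. By Schoenberg's
theorem,\cite{schoenberg} $\psi=\sum c_lP_l(x)$ with $c_l\ge0$ and
$\sum c_l=\psi(0)=1$. Equation~(\ref{pw}) and (U) give
\begin{equation}\label{area}
0\le\int\psi A\,dt=16\pi\sum_lc_l\,\im f_l\le16\pi .
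\end{equation}
Since $\psi$ does not depend on the energy, $\langle A\rangle$ obeys the same
bounds.

Now let $Q_\pm(t)=(2/\pi)\int_{y_1}^{y_2}R_\pm\,dy$. By the Lemma,
$Q_+-Q_-=W(y_2,t)-W(y_1,t)$, so that
\begin{equation}\label{upper}
\int\psi\,Q_+\,dt\le16\pi+\int_{-T}^0Q_-\,dt+C\eta_1 .
\end{equation}

On the other hand, $Q_+$ must cover the diffraction peaks of all intermediate
energies. For $y_1\le y\le y_2$, Eqs.~(\ref{pos}), (\ref{W}) and (\ref{bars})
give
\[
Q_+(t)\ge W(y,t)-W(y_1,t)\ge\bs-\tfrac12\bs\bB|t|-\bs_1-C\eta_1 .
\]
The non-negative function $Q_++C\eta_1$ is therefore at least $(\bs-\bs_1)/2$ on
the interval $|t|\le\min(\tau(y),T)$. The $\psi$-weighted length of this interval
is at least $\tau(1-\sqrt{\tau/T})$. For $\tau\le T$ this follows by dropping the
last term of $\psi$, and for $\tau>T$ the expression is negative.

As $y$ runs from $y_1$ to $y_2$, the level $(\bs-\bs_1)/2$ increases
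monotonically from zero. Writing the integral of $Q_++C\eta_1$ as an integral over
its level sets, we find
\begin{equation}\label{lower}
\int\psi\,(Q_++C\eta_1)\,dt\ge
\frac12\int_{y_1}^{y_2}\tau\left(1-\sqrt{\tau/T}\right)d\bs .
\end{equation}
Equations~(\ref{upper}) and (\ref{lower}) prove Eq.~(\ref{main}).

Finally, $\bB\to\infty$ by Eq.~(\ref{Bmin}), so the integrand on the right of
Eq.~(\ref{main}) is asymptotic to $1/\bB$. Under condition (\ref{critbar}) the
right side diverges as $y_2\to\infty$, for every $T$ and $y_1$. Since
$\re F(s,0)>0$, the changes of sign follow. $\square$

\medskip
The bars can be dropped when $\sigma\sim S$ and $B^I\sim{\cal B}$, with $S(y)$
and ${\cal B}(y)$ continuous, nondecreasing and slowly varying. Indeed
$\bs\sim S$, $\bB\sim{\cal B}\to\infty$, and
\[
\int_{y_1}^\infty\frac{d\bs}{\cal B}
=\int_{y_1}^\infty(\bs-\bs_1)\,d(-1/{\cal B}).
\]
The same identity holds for $S$, so Eq.~(\ref{critbar}) is equivalent to
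$\int^\infty dS/{\cal B}=\infty$. The theorem has four further consequences.

(a) {\it Ratio of slopes.} Suppose that $\kappa\le2$ at all high energies, or only
that
\begin{equation}\label{kcrit}
\kappa\le2+\frac1{\log\bs}.
\end{equation}
Equation~(\ref{kappa}) then gives $\bB\le C\bs\log\bs$. Condition
(\ref{critbar}) holds, and the zero exists.

(b) {\it Total cross section alone.} Splitting the average
$\langle\sigma B^I\rangle$ at $y'=2y$ and using (G), we have $\bB=O(y^2)$. An
integration by parts shows that Eq.~(\ref{critbar}) holds if
$\int^\infty\bs\,dy/y^3$ diverges. Since $K>0$, this is the case when
\begin{equation}\label{scrit}
\int^\infty\frac{\sigma\;d\log s}{\log^3s}=\infty .
\end{equation}

(c) {\it Position of the zero.} Let $\bB$ be nondecreasing and take $T=4/\bB_1$,
so that $\tau\le T/4$. Every high-energy interval with $\int\tau\,d\bs\ge65\pi$
then contains an energy with a zero at $|t_0|\le4/\bB_1$. If also
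$\bs/\bB\ge\lambda>0$, it is enough that $\bs$ grow by the factor
$\exp(1+65\pi/\lambda)$, and Eq.~(\ref{Bmin}) gives $|t_0|=O(1/\bs)$ at that
energy. When $\sigma$ and $B^I$ both grow as $\log s$, this upper bound has the
$1/\log s$ form used in Ref.~\cite{fp}.

(d) {\it Separate channels.} Suppose that the odd amplitude has
$\iint|\re F_{\rm odd}|\,s^{-1}dy\,dt<\infty$ over the strip, as is true of
secondary Reggeons. Under Eq.~(\ref{critbar}) it cannot compensate the infinite
integral of $R_-$. The real parts for pp and for $\bar{\rm p}$p are then both
negative at common points with $s\to\infty$ and $t\to0$.

The Lemma also gives a short proof of Martin's theorem. If $\re F\ge0$ in a
strip, $W(y,t)$ is nondecreasing in $y$ there. Given any $L>0$, choose $y_1$ in
the strip with $\bs_1>L$. By continuity $W(y_1,t)>L$ for all small $|t|$, and for
these $t$
\[
\limsup_{y\to\infty}A(y,t)\ge\lim_{y\to\infty}W(y,t)>L .
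\]
A change of sign therefore occurs as soon as $\limsup_{s\to\infty}\im F(s,t_n)/s$
is bounded above along one sequence $t_n\to0^-$. This covers the hypothesis
$F/s\to0$ of Ref.~\cite{martin}, without the logarithmic factor of
Ref.~\cite{mw}.

\section{Amplitudes without real zeros}

We now show that conditions (\ref{crit}), (\ref{kcrit}) and (\ref{scrit}) are
sharp. Amplitudes obeying the unitarity inequalities have been built before for
other purposes.\cite{kupsch,mr} As in Ref.~\cite{mr}, we use a term with positive
partial waves to dominate small remainders. The new requirement is that the real
part be positive everywhere.

\medskip\noindent{\bf Theorem 3.} {\it Let $S(y)\to\infty$ have a continuous
positive derivative. Let $\beta(y)\to\infty$ be continuous, with $\beta=O(y^2)$
and $\int^\infty dS/\beta<\infty$. Then there is a crossing-even amplitude
satisfying {\rm (U), (D)} and {\rm (G)} such that $\re F(s,t)>0$ for all physical
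$t$ and all large $s$. If $S$ is slowly varying, $\sigma\sim S$. If
$M(y)=\int^y\beta\,dS$ is slowly varying, $\sigma B^I\sim M$.}

\medskip\noindent{\it Proof.} Put $r(z)=\sqrt{\beta(z)/2}$. Choose $z_0$ large and
$\mu>0$ so that
\begin{equation}\label{choice}
\int_{z_0}^\infty\frac{dS}\beta\le\frac12,\qquad
\beta(z)\ge1\quad\hbox{and}\quad24\mu\,r(z)\le\frac z2\quad(z\ge z_0).
\end{equation}
One may take $\mu=2m_\pi$ if $\limsup\beta/y^2$ is small enough. The amplitude is
\begin{equation}\label{ex}
F=i\nu\left[\chi(t)+\int_{z_0}^\infty\phi_z(t)\,\theta_z(\nu)\,dS(z)\right],
\end{equation}
with
\[
\chi=\frac1{\mu^2}\Big(1-\frac t{\mu^2}\Big)^{-3/2},\qquad
\phi_z=\left(\frac{\sin r(z)\sqrt{-t}}{r(z)\sqrt{-t}}\right)^{6},\qquad
\theta_z=\frac\nu{\nu+ie^z}.
\]
It is analytic for $\im\nu>0$, and obeys $F(-\nu^*,t)=F(\nu,t)^*$ at real $t\le0$.
In $|t|<\mu^2$ we have $|\phi_z|\le e^{z/8}$, so $F$ is analytic in $t$ and is
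$o(s^2)$ there.

{\it Real part.} In the physical region $\nu\ge s/2$, and
\[
\re F=\int\phi_z(t)\,\frac{\nu^2e^z}{\nu^2+e^{2z}}\,dS(z).
\]
Here $\phi_z\ge0$. Since $r(z)$ is continuous and unbounded, $\phi_z(t)$ does not
vanish identically in $z$ for any $t$. Hence $\re F>0$.

{\it Dispersion relation.} The functions $i\nu$ and $i\nu\theta_z$ satisfy
Eq.~(\ref{dr}) with $h=0$ and with the integral starting at $\nu'=0$. This follows
from
\[
\int_0^\infty\frac{v^2\,dv}{(v^2+a^2)(v^2+w^2)}=\frac\pi{2(a+w)},
\qquad w=-i\nu,\quad a=0\ \hbox{or}\ e^z .
\]
By superposition $F$ does too. The range $0<\nu'<E_0+t/2$ supplies a term $h$ with
the properties required in (D).

{\it Forward quantities.} Since $2\phi_z'(0)=\beta(z)$,
\begin{gather}
\sigma=\int\frac{dS(z)}{1+e^{2(z-y)}}+O(1),\qquad
\sigma B^I=\int\frac{\beta\,dS(z)}{1+e^{2(z-y)}}+O(1),\nonumber\\
B^R=\frac{\int\beta\,{\rm sech}(y-z)\,dS(z)}{\int{\rm sech}(y-z)\,dS(z)}+O(1/E).
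\label{fwd}
\end{gather}
Splitting the integrals at $z=2y$, and using $\beta=O(z^2)$ and
Eq.~(\ref{choice}), gives (G). After an integration by parts, the first two
integrals are, up to bounded terms, the averages of $S$ and $M$ with weight
$\frac12{\rm sech}^2(y-z)$. This gives the asymptotic relations of the theorem.

{\it Unitarity.} For a function $G(t)$ write
\[
[G]_l=\frac1{16\pi}\int_{-4k^2}^0\frac\nu p\,G\,P_l(x)\,dt .
\]
Replacing $\theta_z(\nu)$ by $\theta_z(E)$ in Eq.~(\ref{ex}), we have
\begin{equation}\label{split}
f_l=w_l+i[\chi]_l+\delta_l,\qquad w_l=\int i\theta_z(E)\,[\phi_z]_l\,dS(z),
\end{equation}
where the $\delta_l$ are the partial waves of the remainder
\begin{equation}\label{dF}
\delta F=-\frac t2\int\phi_z(t)\,\theta_z(\nu)\,\frac{e^z}{E+ie^z}\,dS(z).
\end{equation}
We treat the three terms in turn, taking $E$ large so that $0<\nu/p\le2$ at
physical $t$.

The functions $\nu=(E-k^2)+k^2x$ and
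$\sin(r\sqrt{-t})/(r\sqrt{-t})=\sum(2l+1)j_l(kr)^2P_l(x)$ have non-negative
Legendre coefficients, and products preserve this property. Thus
\[
0\le[\phi_z]_l\le\frac1{8\pi}\int_0^\infty\min\big(1,(r^2v)^{-3}\big)\,dv
\le\frac1{\beta(z)} .
\]
The disc ${\cal D}=\{f:\im f\ge|f|^2\}$ is convex and contains both $0$ and
$i\theta_z(E)$. By Eq.~(\ref{choice}), $2w_l\in{\cal D}$.

For the second term, define $\zeta=e^{-\xi}$ by $2\sinh(\xi/2)=\mu/k$, so that
$\xi\le\mu/k$. The generating function of the Legendre polynomials gives
\[
\mu^2\chi=\frac{(1-\zeta)^2}{1+\zeta}\sum_l(2l+1)\zeta^lP_l(x).
\]
Keeping only the part $E-k^2$ of $\nu$ for the lower bound, and using
$|P_l|\le1$ for the upper bound, we obtain
\begin{equation}\label{chi}
c\,e^{-\mu l/k}\le\frac{E-k^2}p\,\frac{\zeta^{l+1}}{4\pi(1+\zeta)}
\le[\chi]_l\le\frac1{4\pi},
\end{equation}
with $c>0$ independent of $l$ and $E$.

For the remainder, consider the filled ellipse $x=\cos\vartheta$,
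$|\im\vartheta|\le3\mu/k$. There $\sqrt{-t}=2k\sin(\vartheta/2)$ satisfies
$|\im\sqrt{-t}|\le4\mu$, while $s/3\le\re\nu\le2s$ and $\im\nu=O(k)$. Hence
$|\theta_z(\nu)|\le C\min(1,e^{y-z})$, and Eq.~(\ref{dF}) gives
\[
|\delta F|\le C\int|t\,\phi_z(t)|\,e^{-|y-z|}\,dS(z).
\]
On the physical segment $\int|t|\phi_z\,dt\le C/\beta^2$, so that
\begin{equation}\label{d1}
|\delta_l|\le C/E .
\end{equation}
In the whole ellipse $|t\phi_z|\le e^{24\mu r}/r^2\le2e^{z/2}/\beta$, and so
$|\delta F|\le CE^{1/2}$. By Bernstein's theorem,\cite{bernstein} a function
analytic and bounded by $H$ in the ellipse with foci $\pm1$ and sum of semi-axes
$\varrho$ differs on $[-1,1]$ from some polynomial of degree $n$ by at most
$2H\varrho^{-n}/(\varrho-1)$. We take $\varrho=e^{3\mu/k}$ and $n=l-1$, and use the
orthogonality of $P_l$ to that polynomial. This gives
\begin{equation}\label{d2}
|\delta_l|\le CE\,e^{-3\mu l/k},
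\end{equation}
which for $l=0$ follows from Eq.~(\ref{d1}). Multiplying the $2/3$ power of
Eq.~(\ref{d1}) by the $1/3$ power of Eq.~(\ref{d2}), and comparing with
Eq.~(\ref{chi}), we get
\[
|\delta_l|\le CE^{-1/3}e^{-\mu l/k}\le\tfrac12[\chi]_l
\]
for all $l$, once $E$ is large.

The number $2(i[\chi]_l+\delta_l)$ therefore has imaginary part at least
$[\chi]_l$, and squared modulus at most $9[\chi]_l^2\le[\chi]_l$. It lies in
${\cal D}$. By Eq.~(\ref{split}), $f_l$ is the midpoint of two points of
${\cal D}$, which proves (U). $\square$

\medskip
We can now state the criterion in both directions.

\medskip\noindent{\bf Corollary.} {\it Let $S\to\infty$ and ${\cal B}$ be
positive, slowly varying and continuously differentiable, with $S'>0$,
${\cal B}'\ge0$ and $d(S{\cal B})/dS=O(y^2)$. Consider the amplitudes satisfying
{\rm (U), (D), (G)}, $\sigma\sim S$ and $B^I\sim{\cal B}$. All of them have zeros
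of the real part with $s_n\to\infty$ and $t_n\to0$ if and only if
$\int^\infty dS/{\cal B}=\infty$.}

\medskip\noindent{\it Proof.} Sufficiency was shown in Sec.~III. If the integral
converges, then ${\cal B}\to\infty$, and Theorem 3 applies with
$\beta=d(S{\cal B})/dS\ge{\cal B}$. $\square$

\medskip
The thresholds for the ratio of slopes are also exact. For $\kappa_0>2$, take
$S=y^{1/(\kappa_0-1)}$ and ${\cal B}=y$, so that $\beta=\kappa_0y$. By
Eq.~(\ref{fwd}) the resulting amplitude has $B^R/B^I\to\kappa_0$, and it has no
real zero. For $a>1$, take $S=y$ and ${\cal B}=y\log^ay$. The averages in
Eqs.~(\ref{bars}) and (\ref{fwd}) then produce relative errors $O(1/y)$, and we
obtain an amplitude without real zeros for which
\[
\kappa=2+\frac{a+o(1)}{\log\bs}.
\]
The bound 2 of Theorem 1 is thus attained, and the coefficient of $1/\log\bs$ in
Eq.~(\ref{kcrit}) cannot be increased.

Likewise, if a slowly varying $S\to\infty$ with continuous $S'>0$ has
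$\int^\infty S\,dy/y^3<\infty$, Theorem 3 applies with $\beta\propto y^2$. So
Eq.~(\ref{scrit}) is the exact condition in terms of $\sigma$ alone. A growth
$\sigma\sim\log^2s/\log\log s$ forces the zero, while
$\sigma\sim\log^2s/(\log\log s)^{1+\epsilon}$ does not.

These results are asymptotic. As in Ref.~\cite{martin}, the zero is established
along a sequence of energies, not at every energy. Sharpness refers to assumptions
(U), (D) and (G): the amplitudes (\ref{ex}) are not claimed to satisfy $t$-channel
unitarity or to describe low energies.

\end{document}
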